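# A short proof of non-left-orderability for surgeries on the Whitehead link and the links $\mathbb L_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clay and Lu proved that $(r_1,r_2)$-surgery on a certain two-component link $\mathbb L_n$ has non-left-orderable fundamental group when $r_1>2n+2$ and $r_2>2$. For the Whitehead link $\mathbb L_0$ they reached $r_1,r_2\ge 1$ by a further argument. We give one short, elementary proof of both theorems. It covers the whole range $r_1\ge 2n+1$, $r_2\ge1$ that they predicted from the L-space conjecture.

## 1. Introduction

For $n\ge0$, let $\mathbb L_n=L_1\cup L_2$ be the link of [CL, Figure 1]. The component $L_1$ is the torus knot $T(2,2n+1)$, and $L_2$ is unknotted. The link $\mathbb L_0$ is the Whitehead link, with the chirality for which $(1,1)$-surgery is the Poincaré sphere; [CL] calls it the mirror image of the Whitehead link. As usual, the trivial group is not counted as left-orderable.

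**Theorem A.** *Let $n\ge0$, and let $r_1\ge 2n+1$ and $r_2\ge1$ be rational. Then $\pi_1(S^3_{r_1,r_2}(\mathbb L_n))$ is not left-orderable.*

### Previous results

Clay and Lu proved this conclusion in two ranges:

- $r_1>2n+2$ and $r_2>2$, for all $n$ [CL, Theorem 1.1];
- $r_1,r_2\ge1$, for $n=0$ [CL, Theorem 1.2].

Their proof extends the Boyer–Clay cofinality theorem [BC] to several boundary tori. This involves Dehn fillings of infinite covers, orderability theorems for 3-manifold groups, and compactness of the space of orderings. They combine it with a case analysis of signs, and with a second case analysis for the Whitehead link.

On the Floer side, the manifolds in Theorem A were shown to be L-spaces by Santoro [S] for $n=0$, and by Ding, Li and Wu [DLW, Lemma 3.8] for integer slopes. Tao Li [Li] proved that a closed orientable irreducible 3-manifold of Heegaard genus two with left-orderable group has a co-orientable taut foliation, and so is not an L-space. This gives another, much heavier, route to results of this kind, and we do not claim that Theorem A is beyond its reach. For recent work on two-bridge links, which include $\mathbb L_0$, see [SZ, LN].

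### What is new

The contribution is the proof. It gives both theorems of Clay and Lu at once, and enlarges their range for every $n\geq 1$. It uses no slope detection, cofinality theorem, foliations or Floer homology. Besides the description of the link group, its only input is the following textbook fact (see [Na, §2.1]).

> **Dynamic realisation.** A nontrivial countable left-ordered group acts on $\mathbb R$ by increasing homeomorphisms, with no global fixed point, and with a point $o$ such that $g<h\iff go<ho$.

Arguing according to whether a meridian has a fixed point is a known strategy for knots [CGHV, T], formalised in Nie's property (D) [Nie]. Versions of the identities in Lemma 1 occur among the computations of [CL]. Lemma 2(ii) is a pointwise relative of [CL, Lemmas 4.4 and 4.8] and of the argument with two bridges in [CLS, §3].

The key new observation is Lemma 2(i). Let $\mu,\lambda$ be the meridian and longitude of $L_2$, and treat $\nu=(\lambda\mu)^{-1}$ as a letter. Then a generator $b$ and its inverse are *both* positive words in $\mu$, $\nu$ and peripheral elements of $L_1$. This replaces the cofinality theory and both case analyses.

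Sections 2 and 3 contain the whole proof of Theorem A. The last two sections are complements. Section 4 recovers and extends the additional statement of [CL] about weak order-detection. Section 5 derives Lemma 1 by hand from a link diagram.

## 2. The link group

Let $G$ be the group of $\mathbb L_n$. We use the coordinates of [CL, §4.1]. The group is generated by two elements $a,b$, and the commuting meridian–longitude pairs $(m,l)$ of $L_1$ and $(\mu,\lambda)$ of $L_2$ are

$$
\begin{aligned}
m&=b^{-1}a, & l&=a(b^{-2}a^2)^nb^{-3}(a^2b^{-2})^na^2\,m^{-(4n+3)},\\
\mu&=a^{-1}b^2(a^{-2}b^2)^n,\qquad & \lambda&=b(a^{-2}b^2)^na^{-2}ba\,\mu^{-1}.
\end{aligned}
$$

We will not need the relator. Note that $m$ and $b$ generate $G$. Put

$$z=bmb^{-1},\qquad y=b^{-1}mb,\qquad \nu=(\lambda\mu)^{-1}.$$

**Lemma 1.** *In $G$ we have*

$$z=\mu m\nu,\qquad b=(mz)^nm\mu, \tag{1}$$

$$lm^{4n+3}=(zm)^nz\,w,\qquad\text{where}\quad w=m\nu b=(ym)^{n+1}=\mu^{-1}bm. \tag{2}$$

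*Proof.* Put $c=b^{-2}a^2$. The definitions read

$$\mu=ac^{-n-1},\qquad \nu=m^{-1}c^{n+1}b^{-1},\qquad lm^{4n+3}=ac^nb^{-1}c^{n+1},$$

$$z=ab^{-1},\qquad ym=c,\qquad mz=bcb^{-1},\qquad zm=aca^{-1}.$$

Hence $\mu m\nu=ab^{-1}=z$ and $(mz)^nm\mu=bc^n(b^{-2}a^2)c^{-n-1}=b$. Finally, $(zm)^nz=ac^nb^{-1}$, and each of the three expressions for $w$ equals $c^{n+1}$. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Let $G$ act on $\mathbb R$ by increasing homeomorphisms.*

*(i) If $m$ and $l$ fix a point $t$, and $\mu t\ge t$ and $\nu t\ge t$, then $G$ fixes $t$.*

*(ii) It is impossible that $lm^{2n+1}t\le t<mt$ for all $t\in\mathbb R$.*

*Proof.* (i) The set $P=\{g\in G: gt\ge t\}$ is closed under products, and contains $m^{\pm1}$, $l^{\pm1}$, $\mu$ and $\nu$. By (1), it contains $z$ and then $b$. By (2), it also contains

$$b^{-1}=(lm^{4n+3})^{-1}(zm)^{n+1}\nu .$$

So $b$ fixes $t$. Since $m$ and $b$ generate $G$, the whole group fixes $t$.

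(ii) Write $g\preceq h$ if $gt\le ht$ for all $t$, and $g\prec h$ if $gt<ht$ for all $t$. Both relations are invariant under left and right multiplication.

Suppose that $lm^{2n+1}\preceq1\prec m$. Since $y$ and $z$ are conjugates of $m$, we have $1\prec y$ and $1\prec z$. So deleting letters $y$ or $z$ from a word can only lower it, and (2) gives

$$m^n\,zy\,m^{n+1}\;\preceq\;(zm)^n\,zy\,m(ym)^n\;=\;lm^{4n+3}\;\preceq\;m^{2n+2}.$$

Thus $zy\preceq m$, and therefore $z\prec m$ and $y\prec m$. But conjugating $y\prec m$ by $b$ gives $m\prec z$, a contradiction. ∎

*Proof of Theorem A.* Write $r_i=p_i/q_i$ with $q_i>0$. The group of the surgered manifold is the quotient of $G$ by $m^{p_1}l^{q_1}=\mu^{p_2}\lambda^{q_2}=1$. We rewrite these relations as

$$(lm^{2n+1})^{q_1}=m^{-d},\qquad \nu^{q_2}=\mu^{e}, \tag{3}$$

where $d=p_1-(2n+1)q_1\ge0$ and $e=p_2-q_2\ge0$.

Suppose the quotient is left-orderable, and let it act on $\mathbb R$ with no global fixed point. Recall that an increasing homeomorphism and its positive powers have the same fixed points, and move every other point in the same direction.

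*Suppose $m$ fixes a point $t$.* Reversing the line if necessary, assume $\mu t\ge t$. By (3), $lt=t$ and $\nu t\ge t$. By Lemma 2(i), $t$ is a global fixed point, a contradiction.

*Suppose $m$ fixes no point.* Reversing the line if necessary, assume $mt>t$ for all $t$. By (3), $lm^{2n+1}t\le t$ for all $t$. This contradicts Lemma 2(ii). ∎

## 4. Complement: weak order-detection

A left-ordering of $G$ has *slope* $r\in\mathbb R$ on $L_1$ if, for some sign $\varepsilon=\pm1$, we have $m^il^j>1$ whenever $\varepsilon(i-rj)>0$. Slopes on $L_2$ are defined in the same way. A pair of slopes is *weakly order-detected* if a single ordering has both.

Clay and Lu also show that no pair in $(4n+2,\infty)\times(2,\infty)$ is weakly order-detected [CL, Theorem 4.1]. Our two lemmas give slightly more.

**Theorem B.** *No left-ordering of $G$ has slopes $(r_1,r_2)\in(4n+2,\infty)\times(1,\infty)$.*

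*Proof.* Take the dynamic realisation of such an ordering, with base point $o$. For $g\ne1$, let $I_g$ be the convex hull of $\{g^jo:j\in\mathbb Z\}$. This is an open interval. The element $g$ fixes its finite endpoints and moves all its points in the same direction. Put $I=I_m$ and $J=I_\mu$.

Let $k<r_1$ be an integer and let $u=(lm^k)^{-1}$. By the definition of slope, $u$ has the same sign as $m$, and so do $m^{-1}u^N$ and $u^{-1}m^N$ for large $N$. Since $u$ and $m$ commute, every power of either one lies between two powers of the other. Hence $I_u=I$, and we obtain:

$(*)$ *For each integer $k<r_1$, the element $(lm^k)^{-1}$ fixes the finite endpoints of $I$ and moves the points of $I$ in the same direction as $m$.*

Since $r_2>1$, the same holds for $\nu$, $J$ and $\mu$. Both intervals contain $o$, so one of the following three cases occurs. In each we may reverse the line.

*Case 1: $I=\mathbb R$.* Then $(*)$ with $k=2n+1$ contradicts Lemma 2(ii).

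*Case 2: $I$ has a finite endpoint $t\in\overline J$.* Then $m$ and $l$ fix $t$, and we may assume that $\mu t\ge t$ and $\nu t\ge t$. By Lemma 2(i), $t$ is a global fixed point, a contradiction.

*Case 3: $J$ has a finite endpoint $t\in I$.* Then $\mu$ and $\nu$ fix $t$, and we may assume that $mt>t$. By (1), $z$ and $b$ move $t$ to the right. By (2), so does $lm^{4n+2}=(zm)^nz\mu^{-1}b$. This contradicts $(*)$ with $k=4n+2$. ∎

## 5. Complement: Lemma 1 from a diagram

The words quoted in Section 2 were obtained in [CL] with SnapPy. They can also be read from the standard diagram of the pretzel link $P(2n+1,2,2)$.

Place three vertical two-strand columns side by side, with $2n+1$, $2$ and $2$ half twists. Give every crossing the handedness that is positive when both strands point down. Number the strand positions $1,\dots,6$ from left to right. At both the top and the bottom, join $2$ to $3$, $4$ to $5$, and $6$ to $1$.

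Label each strand by its Wirtinger meridian for the downward direction, and write $g^h=h^{-1}gh$. Going down, a half twist changes $(g,h)$ to $(h,g^h)$, so a full twist conjugates both labels by $gh$. Name the top labels

$$(m,\ z\mid z^{-1},\ \mu\mid \mu^{-1},\ m^{-1}).$$

The bottom labels are then

$$\bigl(z^{(mz)^n},\ m^{(mz)^{n+1}}\ \big|\ (z^{-1})^{\mu},\ \mu^{z^{-1}\mu}\ \big|\ (\mu^{-1})^{m^{-1}},\ (m^{-1})^{\mu^{-1}m^{-1}}\bigr).$$

Define $b=(mz)^nm\mu$. The bottom arc joining $6$ to $1$ gives $z=bmb^{-1}$. It follows that $m$ and $b$ generate the group.

Now follow the two components downwards from the top positions $1$ and $4$, recording undercrossings. Up to powers of the respective meridians, the longitudes are

$$(mz)^{n+1}\cdot\mu^{-1}\cdot(mz)^n\cdot m\mu\qquad\text{and}\qquad z^{-1}\mu\cdot m .$$

These words are homologous to $m^{4n+3}$ and to $\mu$. So the preferred longitudes satisfy

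$$lm^{4n+3}=(mz)^{n+1}\mu^{-1}b,\qquad \lambda\mu=z^{-1}\mu m.$$

The second equation and the definition of $b$ give (1). Conjugating the first by $m$ gives $lm^{4n+3}=(zm)^nz\,\mu^{-1}bm$. Moreover $\mu^{-1}bm=\mu^{-1}zb$. By (1), this equals both $m\nu b$ and $b^{-1}(mz)^{n+1}b=(ym)^{n+1}$. This proves (2).

With $a=bm$, identities (1) and (2) express $\mu$, $\lambda$ and $l$ by exactly the words of Section 2. The bottom arc joining $2$ to $3$ gives the relation $ml=lm$, which rearranges to the defining relation in [CL]. The relation from the remaining arc is redundant. So the diagram reproduces the presentation and peripheral system of $\mathbb L_n$.
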